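\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cc}{{\rm ($2$CC)}}
\newcommand{\ncc}{{\rm ($n$CC)}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem*{df}{Definition}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[Conjugacy classes and outer automorphisms]{A short construction of groups with few conjugacy classes and prescribed outer automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Minasyan's theorem that every countable group is the outer automorphism group of a $2$-generated torsion-free group with two conjugacy classes, which may be chosen to be a quotient of any given non-elementary torsion-free word hyperbolic group. The study of paths and van Kampen diagrams in the original proof is replaced by one computation with normal forms, in the amalgamated product obtained by adjoining a root to an element. The proof works equally well for any finite number $n\ge 2$ of conjugacy classes.
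\end{abstract}
\keywords{Conjugacy Classes, Outer Automorphism Groups, Relatively Hyperbolic Groups}
\subjclass[2020]{20F65, 20E45, 20F28}

\maketitle

\section{Introduction}
We use the following terminology from \cite{Min}.

\begin{df} For an integer $n\ge 2$, a group satisfies {\ncc} if the number of its conjugacy classes is equal to $n$.
\end{df}

Infinite groups with {\cc} go back to G. Higman, B. Neumann and H. Neumann \cite{HNN}. The first finitely generated ones were found by D. Osin \cite{Osin-SCT}, as limits of small cancellation quotients of relatively hyperbolic groups.

A separate line of research asks which groups occur as outer automorphism groups. T. Matumoto \cite{Matumoto} showed that all groups do, and I. Bumagin and D. Wise \cite{Bum-Wise} realized every countable group as $\Out(N)$ with $N$ finitely generated. A. Minasyan \cite[Thm. 1.5]{Min} brought the two subjects together by proving the case $n=2$ of the next statement.

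\begin{thm}\label{thm:main} Let $C$ be a countable group, let $F$ be a non-elementary torsion-free word hyperbolic group, and let $n\ge 2$ be an integer. Then there is a torsion-free group $N$ such that
\begin{itemize}
\item $N$ is a $2$-generated quotient of $F$;
\item $N$ has {\ncc};
\item $\Out(N)\cong C$.
\end{itemize}
\end{thm}

For $n\ge 3$ this may be compared with \cite[Thm. 5.3]{Min}, which gives an embedding of $C$ into the outer automorphism group of an {\ncc}-group. Kazhdan's property (T) passes to quotients, so taking for $F$ a torsion-free cocompact lattice in $Sp(2,1)$ we obtain

\begin{cor} For every $n\ge 2$, each countable group is isomorphic to $\Out(N)$ for some $2$-generated torsion-free group $N$ with {\ncc} and property {\rm (T)}.
\end{cor}

Related results on Kazhdan groups were obtained by Y. Ollivier and D. Wise \cite{Ol-Wise} and by I. Belegradek and D. Osin \cite{Bel-Osin}. More recently, every countable group has been realized as $\Out(N)$ with $N$ an acylindrically hyperbolic Kazhdan group \cite{CIOS}, and with $N$ a finitely generated simple topological full group \cite{BT}.

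The purpose of this article is to prove Theorem \ref{thm:main} with essentially the tools that Osin needed to produce a finitely generated {\cc}-group. His construction alternates HNN-extensions with small cancellation quotients, and we keep this scheme. From \cite{Min} we take the plan of building $N$ as a normal subgroup of a limit group $Q$ with $Q/N\cong C$, while eliminating the unwanted automorphisms one at a time. The difficulty is to show that each candidate which does not come from $Q$ can be eliminated. In \cite{Min} this requires an analysis of paths in relative Cayley graphs (Section 6), an argument with van Kampen diagrams (Section 7), and an auxiliary hyperbolic quotient of $F$ with asymmetric generators (Lemma 8.1). None of these is used here.

Instead we argue as follows. A candidate $\alpha$ that cannot be eliminated induces an automorphism at every possible later stage of the construction. It must then send each hyperbolic element $g$ to an element commensurable with $g$: otherwise we could make $\alpha(g)$ conjugate to its own $n$-th power while keeping $g$ hyperbolic. Now adjoin a root $x$ to one such element $g$. Since roots of hyperbolic elements are unique, the value of $\alpha$ on $x$ is known in advance. Hence so is its value on the word
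$$xax^2ax^3b,$$
where $a,b$ are the generators of the future group $N$. This word and its image have to be commensurable, and the conjugacy theorem for amalgamated products shows that $\alpha$ is a conjugation.

Passing through commensurability is an idea of Minasyan and Osin \cite{Min-Osin}, who proved that normal automorphisms of relatively hyperbolic groups are commensurating and then described all commensurating automorphisms; see also \cite{AMS}. Their description again rests on the combinatorics of paths, and we do not use it. The argument with a root, which replaces it, is to our knowledge new.

Section \ref{sec:rhg} lists the results that we quote. In Section \ref{sec:adm} we set up the two basic steps of the construction, in Section \ref{sec:root} we treat automorphisms, and in Section \ref{sec:main} we prove Theorem \ref{thm:main}.

\section{Relatively hyperbolic groups}\label{sec:rhg}
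Relative hyperbolicity is understood in the sense of \cite{Osin-RHG}: a group $G$ is {\it hyperbolic relative to} a collection of subgroups $\cH$ if it has a finite presentation relative to $\cH$ with a linear relative isoperimetric inequality. Neither $G$ nor the members of $\cH$ have to be finitely generated.

Throughout this section $G$ is a torsion-free group hyperbolic relative to a finite collection $\cH$. An element of $G\setminus\{1\}$ is {\it hyperbolic} if it is not conjugate into a member of $\cH$. Two non-trivial elements are {\it commensurable} if some non-zero power of the first is conjugate to some non-zero power of the second.

\begin{lemma}[\cite{Osin-RHG}, Thms. 1.4 and 2.40]\label{lem:periph} Let $P,P'\in\cH$.
\begin{itemize}
\item[(a)] If $g\in G$ and $P\cap gP'g^{-1}\neq\{1\}$, then $P=P'$ and $g\in P$. In particular, $P$ is malnormal.
\item[(b)] If $P$ is word hyperbolic, then $G$ is hyperbolic relative to $\cH\setminus\{P\}$.
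\end{itemize}
\end{lemma}

\begin{lemma}[\cite{Osin-ESBG}, Thm. 4.3, Cor. 1.7]\label{lem:Eg} Each hyperbolic element $g\in G$ lies in a unique maximal virtually cyclic subgroup $E(g)$, and $G$ is hyperbolic relative to $\cH\cup\{E(g)\}$.
\end{lemma}

\begin{remark}\label{rem:roots} As $G$ is torsion-free, $E(g)$ is infinite cyclic. It is malnormal by Lemma \ref{lem:periph}. Therefore, for a hyperbolic element $g$:
\begin{itemize}
\item[(a)] $E(g)$ contains every element that commutes with a non-trivial element of $E(g)$, and hence every element that has a non-trivial power in $E(g)$;
\item[(b)] if $y^k=g^k$ with $k\neq 0$, then $y=g$;
\item[(c)] $g$ is not conjugate to $g^k$ for any $k\ge 2$.
\end{itemize}
\end{remark}

We call a finite family of hyperbolic elements {\it independent} if its members are pairwise non-commensurable. Independent families will be carried from one group to another by means of

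\begin{lemma}\label{lem:indep} Let $L$ be a torsion-free group and let $H\le L$.
\begin{itemize}
\item[(a)] If $L$ is hyperbolic relative to $H$ and $y_1,\dots,y_m$ are independent, then $L$ is hyperbolic relative to $\{H,E(y_1),\dots,E(y_m)\}$.
\item[(b)] If $L$ is hyperbolic relative to $\{H,E_1,\dots,E_m\}$, where the $E_i$ are infinite cyclic, then $L$ is hyperbolic relative to $H$, and any elements $y_i\in E_i\setminus\{1\}$, $i=1,\dots,m$, are independent with respect to $H$.
\end{itemize}
\end{lemma}

\begin{proof} In (a), $y_j$ is not conjugate into $E(y_i)$ for $i<j$, so Lemma \ref{lem:Eg} can be applied $m$ times. Claim (b) follows from the two parts of Lemma \ref{lem:periph}.
\end{proof}

The following combination theorem is due to F. Dahmani \cite{Dahmani} for finitely generated groups and to Osin in general. The assertion about torsion is classical \cite[IV.2]{L-S}.

\begin{lemma}[\cite{Osin-RDF}, Cors. 1.4 and 1.5]\label{lem:comb} Suppose that $\langle r\rangle\in\cH$, where $r\neq 1$, and put $\cH'=\cH\setminus\{\langle r\rangle\}$.
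\begin{itemize}
\item[(a)] If $h\neq 1$ lies in a member of $\cH'$, then the HNN-extension $\langle G,t~\|~trt^{-1}=h\rangle$ is hyperbolic relative to $\cH'$.
\item[(b)] If $p\ge 2$, then the amalgamated product $\langle G,x~\|~x^p=r\rangle$ is hyperbolic relative to $\cH'\cup\{\langle x\rangle\}$.
\end{itemize}
Both groups are torsion-free.
\end{lemma}

A subgroup $S\le G$ is {\it suitable} if it contains two independent elements $f_1,f_2$. (The extra requirement $E(f_1)\cap E(f_2)=\{1\}$ of \cite{Osin-SCT} is automatic in a torsion-free group.)

\begin{lemma}[\cite{Osin-SCT}, Lemma 2.3]\label{lem:many} A suitable subgroup contains infinitely many pairwise non-commensurable hyperbolic elements $f$ satisfying $E(f)=\langle f\rangle$.
\end{lemma}

In particular, any independent family can be enlarged by two elements of a given suitable subgroup. Small cancellation theory enters only through the next statement.

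\begin{thm}[\cite{Osin-SCT}, Thm. 2.4]\label{thm:SCT} Let $S\le G$ be suitable and let $t_1,\dots,t_m\in G$. Then there are $s_1,\dots,s_m\in S$ such that the quotient $\bar G$ of $G$ by the normal closure of $\{t_1s_1,\dots,t_ms_m\}$ has the following properties:
\begin{itemize}
\item[(i)] the map $G\to\bar G$ is injective on the union of the members of $\cH$, and $\bar G$ is hyperbolic relative to their images;
\item[(ii)] $\bar G$ is torsion-free;
\item[(iii)] the image of $S$ is suitable in $\bar G$.
\end{itemize}
\end{thm}

The form $t_is_i$ of the relators is the one used in Osin's proof; compare the formulation in \cite[Thm. 2.1]{Bel-Osin}.

Finally, we recall the normal form and conjugacy theorems for an amalgamated product $A*_ZB$. A non-empty product of elements taken alternately from $A\setminus Z$ and $B\setminus Z$ is called {\it reduced}, and these elements are its {\it syllables}.

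\begin{lemma}[\cite{L-S}, Thms. IV.2.6 and IV.2.8]\label{lem:amalg} In $A*_ZB$ the following hold.
\begin{itemize}
\item[(a)] A reduced product is non-trivial. Consequently, equal reduced products have the same length, and their corresponding syllables lie in the same double cosets of $Z$.
\item[(b)] A reduced product of even length is not conjugate into $A$ or $B$. If two such products are conjugate, then the second is obtained from the first by a cyclic permutation of the syllables followed by conjugation by an element of $Z$.
\end{itemize}
\end{lemma}

\section{Admissible groups and their quotients}\label{sec:adm}
Fix a countable group $C$ and an integer $n\ge 2$. We begin with the peripheral subgroup, which is obtained by the method of \cite{HNN}.

\begin{lemma}\label{lem:H} There are a countable torsion-free group $H$ and an epimorphism $\pi:H\to C$ such that $M=\ker\pi$ has {\ncc} and each $y\in M$ is conjugate to $y^n$ in $M$.
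\end{lemma}

\begin{proof} Put $D=\Z/(n-1)\Z$. Choose a countable free group $H_0$ and an epimorphism $\rho:H_0\to C\times D$ with non-trivial kernel. Given $H_i$ and $\rho:H_i\to C\times D$, let $H_{i+1}$ be the HNN-extension of $H_i$ that has a stable letter conjugating $y$ to $z$ for each pair $y,z\in H_i\setminus\{1\}$ with $\rho(y)=\rho(z)$. Extend $\rho$ by sending the stable letters to the identity.

The group $H=\bigcup_i H_i$ is countable and torsion-free, and any two of its non-trivial elements with the same image under $\rho$ are conjugate by an element of $\ker\rho$. Let $\pi$ be the first coordinate of $\rho$. Since $D$ is abelian, the non-trivial conjugacy classes of $M$ are exactly the $n-1$ fibres of the map $M\setminus\{1\}\to D$. For $y\in M\setminus\{1\}$, the elements $y$ and $y^n$ lie in the same fibre.
\end{proof}

The groups $H$ and $M$ are fixed from now on.

\begin{df} An {\it admissible group} is a torsion-free group $G$ that contains $H$ and is hyperbolic relative to $H$, together with an extension $\pi:G\to C$ of $\pi:H\to C$ and two elements $a,b\in K=\ker\pi$ such that $S=\langle a,b\rangle$ is suitable in $G$.

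A {\it descendant} of $G$ is an admissible group $\bar G$ together with an epimorphism $G\to\bar G$ that is the identity on $H$, commutes with $\pi$, and takes the pair $(a,b)$ of $G$ to that of $\bar G$.
\end{df}

The group $G$ is its own descendant, and a descendant of a descendant is a descendant. We use the letters $a,b,S,K$ in every admissible group, and we denote elements and their images in descendants by the same symbols. Hyperbolicity and independence of elements refer to the single peripheral subgroup $H$, unless stated otherwise.

\begin{lemma}\label{lem:absorb} Let $G$ be admissible, let $T\subset K$ be finite, and let $Y$ be an independent family. Then $G$ has a descendant in which $T\subset S$ and $Y$ is still independent.
\end{lemma}

\begin{proof} By Lemma \ref{lem:indep}(a), $G$ is hyperbolic relative to $\{H\}\cup\{E(y):y\in Y\}$. The subgroup $S$ is suitable with respect to this collection, because $Y$ can be enlarged by two elements of $S$. Apply Theorem \ref{thm:SCT} to this collection, to $S$ and to the elements of $T$. The new relators lie in $K$, so $\pi$ factors through the quotient $\bar G$, and $T\subset S$ in $\bar G$. By Lemma \ref{lem:indep}(b), $\bar G$ is hyperbolic relative to $H$ and $Y$ is independent in $\bar G$. Finally, $S$ is suitable in $\bar G$ with respect to the larger collection, and hence with respect to $H$.
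\end{proof}

\begin{remark}\label{rem:over} We shall twice apply Lemma \ref{lem:absorb} to an admissible group $G'=\langle G,z\rangle$ that contains $G$, has the same $a,b$, and whose map $\pi$ extends that of $G$. A descendant of $G'$ in which $z\in S$ is generated by the image of $G$, so it is also a descendant of $G$.
\end{remark}

\begin{lemma}\label{lem:conj} Let $G$ be admissible, let $g\in K\setminus\{1\}$, and let $Y$ be an independent family (possibly empty) no member of which is commensurable with $g$. Then $G$ has a descendant in which $Y$ is still independent and $g$ is conjugate in $K$ to an element of $M\setminus\{1\}$.
\end{lemma}

\begin{proof} Since $\pi(H)=C$, we have $G=KH$. So if $g$ is conjugate into $H$, then an element of $K$ conjugates it into $H\cap K=M$, and $G$ itself will do.

Otherwise $g$ is hyperbolic. Write $E(g)=\langle r\rangle$ and choose $h\in H\setminus\{1\}$ with $\pi(h)=\pi(r)$; this is possible as $M\neq\{1\}$. Choose $f_1,f_2\in S$ that enlarge the independent family $Y\cup\{g\}$. By Lemmas \ref{lem:indep}(a) and \ref{lem:comb}(a), the torsion-free group
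$$G'=\langle G,t~\|~trt^{-1}=h\rangle$$
is hyperbolic relative to $H$ and the cyclic subgroups $E(y)\le G$, $y\in Y\cup\{f_1,f_2\}$. By Lemma \ref{lem:indep}(b), $G'$ is hyperbolic relative to $H$ and $Y\cup\{f_1,f_2\}$ is independent in $G'$. Thus $G'$ becomes admissible once we set $\pi(t)=1$.

Apply Lemma \ref{lem:absorb} to $G'$, $T=\{t\}$ and $Y$. The result is a descendant of $G$ by Remark \ref{rem:over}. In it $t\in K$, and $tgt^{-1}$ is a non-zero power of $h$ lying in $H\cap K=M$.
\end{proof}

\section{Adjoining a root}\label{sec:root}
In this section $G$ is an admissible group.

\begin{df} An automorphism $\alpha$ of $S\le G$ is {\it stable} if it induces an automorphism of the image of $S$ in every descendant of $G$.
\end{df}

The induced automorphisms are again stable, and we denote them by $\alpha$ as well.

\begin{lemma}\label{lem:comm} If $\alpha\in\Aut(S)$ is stable and $g\in S$ is hyperbolic, then $\alpha(g)$ is commensurable with $g$ in $G$.
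\end{lemma}

\begin{proof} Suppose not, and apply Lemma \ref{lem:conj} to the element $\alpha(g)$ and the family $\{g\}$. In the resulting descendant $g$ is hyperbolic and $\alpha(g)$ is conjugate in $K$ to an element of $M$. By Lemma \ref{lem:H}, $z\alpha(g)z^{-1}=\alpha(g)^n$ for some $z\in K$. By Lemma \ref{lem:absorb}, there is a further descendant in which $z\in S$ and $g$ is still hyperbolic. Applying $\alpha^{-1}$ there, we find that $g$ is conjugate to $g^n$. This contradicts Remark \ref{rem:roots}(c).
\end{proof}

The next proposition is the heart of the proof.

\begin{prop}\label{prop:inner} Every stable automorphism $\alpha$ of $S$ is the restriction of an inner automorphism of $G$.
\end{prop}

\begin{proof} The elements $a,b,\alpha(a),\alpha(b)$ are non-trivial, since $S$ is not cyclic. By Lemma \ref{lem:many}, there is a hyperbolic element $g\in S$ with $E(g)=\langle g\rangle$ that is commensurable with none of them. By Lemma \ref{lem:comm} and Remark \ref{rem:roots}(a),
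$$c\,\alpha(g)\,c^{-1}=g^k\quad\mbox{for some } c\in G \mbox{ and } k\neq 0.$$
Put $a_1=c\alpha(a)c^{-1}$ and $b_1=c\alpha(b)c^{-1}$. By the choice of $g$, none of $a,b,a_1,b_1$ lies in $\langle g\rangle$.

Step 1: {\it the amalgamated product.} Fix an integer $p>3|k|+3$ and let
$$G'=\langle G,x~\|~x^p=g\rangle=G*_{\langle g\rangle}\langle x\rangle,\qquad \pi(x)=1.$$
Choose $f_1,f_2\in S$ so that $g,f_1,f_2$ are independent in $G$. By Lemmas \ref{lem:indep}(a) and \ref{lem:comb}(b), $G'$ is torsion-free and hyperbolic relative to $\{H,\langle x\rangle,E(f_1),E(f_2)\}$. Hence, by Lemma \ref{lem:indep}(b), $G'$ is admissible and $x$ is hyperbolic in $G'$. Consider
$$w=x\,a\,x^2a\,x^3b \quad\mbox{and}\quad w_1=x^ka_1x^{2k}a_1x^{3k}b_1.$$
These are reduced products of length $6$, so no non-zero power of either is conjugate into $G$ or $\langle x\rangle$. Therefore $w$ and $w_1$ are hyperbolic in $G'$, and neither is commensurable with $x$.

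Step 2: {\it $w$ and $w_1$ are commensurable in $G'$.} Otherwise $x,w,w_1$ are independent. By Lemma \ref{lem:absorb} and Remark \ref{rem:over}, $G'$ and $G$ have a common descendant $\bar G$ in which $x\in S$ and $x,w,w_1$ are still independent. Since $\alpha$ is stable, we can apply it to $x$ in $\bar G$, and
$$\bigl(c\alpha(x)c^{-1}\bigr)^p=c\alpha(g)c^{-1}=g^k=(x^k)^p.$$
The element $x^k$ is hyperbolic in $\bar G$, so $c\alpha(x)c^{-1}=x^k$ by Remark \ref{rem:roots}(b). Thus in $\bar G$ we have $w\in S$ and $c\alpha(w)c^{-1}=w_1$. Lemma \ref{lem:comm}, applied to $\bar G$, now shows that $w$ and $w_1$ are commensurable in $\bar G$, a contradiction.

Step 3: {\it $c$ can be chosen so that $w_1=w$ and $k=1$.} From here on we work in $G'$. By Step 2, $w_1^i$ is conjugate to $w^j$ for some $i,j\neq 0$. These are reduced products of lengths $6|i|$ and $6|j|$, so $|i|=|j|$ by Lemma \ref{lem:amalg}. By Remark \ref{rem:roots}(b), $w_1$ is conjugate to $w$ or to $w^{-1}$. Hence, by Lemma \ref{lem:amalg}(b),
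$$w_1=g^l\,w'g^{-l},$$
where $l\in\Z$ and $w'$ is a cyclic permutation of $w$ or of $w^{-1}$. By Lemma \ref{lem:amalg}(a), $w'$ begins with a power of $x$, and its three exponents of $x$ are congruent modulo $p$ to $k,2k,3k$ respectively. By the choice of $p$ these congruences are equalities. The six possibilities for $w'$ have the exponents
$$(1,2,3),\ (2,3,1),\ (3,1,2),\ (-3,-2,-1),\ (-2,-1,-3),\ (-1,-3,-2),$$
and only the first triple is of the form $(k,2k,3k)$. So $k=1$ and $w'=w$.

Now replace $c$ with $g^{-l}c$. This conjugates $a_1$ and $b_1$ by $g^{-l}$, so they stay outside $\langle g\rangle$. As $g$ commutes with $x$, it also replaces $w_1$ with $g^{-l}w_1g^l=w$.

Step 4: {\it $a_1=a$ and $b_1=b$.} The equality $w^{-1}w_1=1$ reads
$$b^{-1}x^{-3}a^{-1}x^{-2}\,(a^{-1}a_1)\,x^2a_1x^3b_1=1.$$
The left-hand side cannot be reduced, so $a_1=ag^m$ for some $m\in\Z$. Since $g$ commutes with $x$, the equality becomes
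\begin{equation}\label{eq:last} b^{-1}x^{-3}\,(a^{-1}g^ma\,g^m)\,x^3b_1=1.\end{equation}
For the same reason, $a^{-1}g^ma\in\langle g\rangle$. But $\langle g\rangle$ is malnormal in $G$ and $a\notin\langle g\rangle$, hence $m=0$. Thus $a_1=a$, and \eqref{eq:last} gives $b_1=b$. This means that $\alpha(s)=c^{-1}sc$ for all $s\in S$.
\end{proof}

\section{Realizing $C$ as the outer automorphism group}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}.] Let $G_0=H*F$, and extend $\pi$ to $G_0$ by $\pi(F)=\{1\}$. This group is countable, torsion-free and hyperbolic relative to $\{H,F\}$, and hence relative to $H$ by Lemma \ref{lem:periph}(b). Being non-elementary, $F$ contains two non-trivial elements $a,b$ that are not commensurable in $F$ (see \cite[Lemma 3.2]{Olsh}). The retraction $G_0\to F$ that kills $H$ shows that $a,b$ are independent in $G_0$. Thus $G_0$ is admissible.

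Let $K_0$ be the kernel of $\pi$ in $G_0$, and let $(u_i,v_i)$, $i=1,2,\dots$, be a sequence in which every element of $K_0\times K_0$ occurs infinitely many times. Given $G_{i-1}$, we obtain its descendant $G_i$ in three steps.
\begin{itemize}
\item[$1^\circ$.] By Lemma \ref{lem:absorb}, pass to a descendant in which $u_i,v_i\in S$.
\item[$2^\circ$.] If $u_i\neq 1$ in this group, use Lemma \ref{lem:conj} to pass to a descendant in which $u_i$ is conjugate in $K$ to an element of $M\setminus\{1\}$. Denote the group obtained so far by $G_i'$.
\item[$3^\circ$.] Suppose that there are a descendant of $G_i'$ and a group word $W$ in two letters such that exactly one of $W(a,b)$ and $W(u_i,v_i)$ is trivial in this descendant. Then use Lemma \ref{lem:conj} to find a further descendant $G_i$ in which the other one is conjugate to an element of $M\setminus\{1\}$. If there are no such descendant and word, put $G_i=G_i'$.
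\end{itemize}

Let $Q$ be the direct limit of $G_0\to G_1\to\cdots$. Any equality between elements of $G_0$ that holds in $Q$ already holds in $G_i$ for all large $i$. Therefore $Q$ is torsion-free, $H$ embeds in $Q$, and $H$ is malnormal in $Q$ by Lemma \ref{lem:periph}(a). The map $\pi$ induces an epimorphism $Q\to C$. Its kernel $N$ is the image of $K_0$, and $H\cap N=M$.

By $1^\circ$, $N=\langle a,b\rangle$. Since $a,b\in F\le K_0$, the group $N$ is a $2$-generated quotient of $F$.

By $2^\circ$, every element of $N$ is conjugate in $N$ to an element of $M$. If an element of $N$ conjugates one non-trivial element of $M$ to another, then it lies in $H\cap N=M$ by malnormality. So the conjugacy classes of $N$ are in bijection with those of $M$, and $N$ has {\ncc}.

It remains to show that the homomorphism $Q\to\Aut(N)$, given by conjugation, is bijective. It maps $N$ onto $\Inn(N)$, so this will give $\Out(N)\cong Q/N\cong C$.

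Suppose that $q\in G_0$ centralizes $N$ in $Q$. Then $q$ commutes with $a$ and $b$ in some $G_i$, and hence with two independent elements $f_1,f_2\in S\le G_i$. By Remark \ref{rem:roots}(a), $q\in E(f_1)\cap E(f_2)=\{1\}$ in $G_i$. This proves injectivity.

Now let $\varphi\in\Aut(N)$, and choose $u,v\in K_0$ representing $\varphi(a),\varphi(b)$. As $u,v$ generate $N$, we have $a,b\in\langle u,v\rangle$ in $G_{i-1}$ for all large $i$. Fix such an $i$ with $(u_i,v_i)=(u,v)$. By $1^\circ$, $\langle u,v\rangle=S$ in $G_i'$.

If the first alternative of $3^\circ$ had occurred at this stage, then exactly one of $W(a,b)$ and $W(u,v)$ would be trivial in $Q$, because $M$ embeds in $Q$. This is impossible, since $W(u,v)=\varphi(W(a,b))$ in $Q$. Hence in every descendant of $G_i'$, including $G_i'$ itself, the generating pairs $(a,b)$ and $(u,v)$ of $S$ satisfy the same relations. In other words, $a\mapsto u$, $b\mapsto v$ defines a stable automorphism of $S\le G_i'$. By Proposition \ref{prop:inner}, it is the conjugation by some element of $G_i'$. The image of this element in $Q$ conjugates $a$ to $\varphi(a)$ and $b$ to $\varphi(b)$, and so induces $\varphi$ on $N$. This proves surjectivity and completes the proof.
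\end{proof}

\end{document}
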